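# Efficient simulatability of finitely squeezed GKP circuits above a sharp noise threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large families of Gaussian circuits on ideal Gottesman-Kitaev-Preskill (GKP) stabilizer states are classically simulatable despite their Wigner negativity. At any fixed finite squeezing, however, existing algorithms have a cost exponential in the number of modes. We prove that a small amount of loss or displacement noise on the inputs makes the cost polynomial, while the logarithmic Wigner negativity remains extensive. This holds in every logical dimension, for adaptive circuits of encoded Clifford gates, arbitrary displacements, syndrome measurements and modular homodyne detection. For qubits the threshold is sharp. Up to exponentially small corrections, the circuits are simulatable if the noise at least triples the variance of the GKP peaks, and universal otherwise. For noiseless inputs we give a sampling algorithm, also valid in every dimension, whose cost grows at a rate exponentially small in the inverse peak variance.

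## I. Introduction

Continuous-variable (CV) circuits whose elements all have non-negative Wigner functions can be sampled efficiently by a classical computer [1]. This criterion does not apply to bosonic codes such as the GKP code [2], whose codewords are Wigner negative. García-Álvarez, Calcluth, Ferraro and Ferrini [3] showed that many such circuits are nevertheless simulatable, by reading a codeword of dimension $d$ as a stabilizer state of dimension $da^2$. Their GKP result, which is related to that of Ref. [4], was later extended to all rational symplectic matrices and real displacements [5]. These theorems all require infinitely squeezed inputs, and Ref. [3] left finite squeezing open.

For finitely squeezed inputs, decompositions into Gaussians [6] have a cost exponential in the number of modes $n$. The closest earlier result is due to Calcluth *et al.* [7], who use the Zak-Gross Wigner function [8] to estimate outcome probabilities of Clifford circuits with modular homodyne detection. Their cost grows slowly at high squeezing, but is still exponential in $n$. Their method needs odd $d$, and they list qubits and squeezing gates as open problems.

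There is also evidence that finite squeezing is a computational resource. GKP error correction extracts magic states from the vacuum [9] and from other non-ideal states [10]. Finitely squeezed stabilizer states can supply non-Clifford resources [11,12], and loss induces non-Pauli logical channels [13]. Stabilizer twirling motivates a tractable random-displacement model [14], but that model only approximates the physical state, and its error accumulates with $n$. The recent Ref. [12] describes the complexity at finite squeezing as largely open.

Here we locate a boundary between the two behaviors. Following Refs. [8,9,15], we resolve each input into logical states labeled by the GKP syndrome. Our main step is to show that, above a noise threshold, the logical state at *every* syndrome is *exactly* a mixture of stabilizer states. No error then accumulates with $n$. The strategy of bounding a threshold by the stabilizer polytope and matching it by distillation comes from discrete-variable (DV) work [16,17].

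Section II states the results. Sections III and IV develop the DV and CV tools, and Sec. V proves simulatability. Section VI treats universality, Wigner negativity and error correction, and Sec. VII concludes.

## II. Main results

Let $[\hat q,\hat p]=i$, $d\ge2$ and $\ell=\sqrt{2\pi/d}$. The ideal codeword is $|\bar0\rangle=\sum_{m\in\mathbb Z}|md\ell\rangle_{\hat q}$. Each of the $n$ modes starts in the finite-energy state

$$\rho\propto\mathcal N\big(e^{-\beta\hat n}|\bar0\rangle\langle\bar0|e^{-\beta\hat n}\big).\tag{1}$$

The Gaussian channel $\mathcal N$ multiplies both quadratures by $\sqrt\eta$ and adds to each a noise of variance $\sigma^2\ge|1-\eta|/2$. Displacement noise has $\eta=1$, and pure loss has $\sigma^2=(1-\eta)/2$. With $\Delta^2=\tanh\beta$ and $\tau=\tanh(\beta/2)$, define

$$R=\eta+\frac{2\sigma^2}{\Delta^2},\qquad V=\frac{(1+\sqrt\eta)^2}{4}\,\tau+\frac{(1-\sqrt\eta)^2}{4\tau}+\sigma^2 .\tag{2}$$

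Before the channel, the Wigner peaks have variance $\Delta^2/2$, which is $-10\log_{10}\Delta^2$ dB of squeezing. The channel multiplies this variance by $R\ge1$. The parameter $V$ is the variance of the total displacement error.

Fix a natural number $a$, as in Ref. [3], and set

$$D=da^2,\qquad N=da,\qquad h=\ell/a=\sqrt{2\pi/D}.$$

A circuit consists of $t$ operations of the following kinds.

- **(G)** The gates $e^{i\hat q_k^2/2}$, $e^{i\hat q_k\hat q_l}$ and $e^{i\pi(\hat q_k^2+\hat p_k^2)/4}$, and arbitrary real displacements.
- **(S)** Non-destructive syndrome measurements of any strength. Their Kraus operators $M_c(\hat s)$ are functions of the commuting pair $\hat s=(\hat q,\hat p)\bmod h$.
- **(H)** Destructive homodyne detection of $\hat q$, recorded modulo $ad\ell$ with any finite resolution.

Each operation may depend on earlier outcomes and on classical randomness, so displacement noise is allowed anywhere. The classical control and the functions $|M_c|^2$ must be efficiently computable. We regard $d$, $a$ and $\rho$ as fixed. We call the circuits *simulatable* if their joint outcomes can be sampled within total variation distance $\varepsilon$ using $\mathrm{poly}(n,t,\log\varepsilon^{-1})$ arithmetic operations.

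Let $\kappa_M=M^2$ for odd $M$, and $\kappa_M=M^2-1$ for even $M$.

**Result 1 (any dimension).** *The circuits are simulatable if*

$$R\ \ge\ \kappa_N+\frac{4DV}{\pi}\ln(4N).\tag{3}$$

At fixed $R$, both $V$ and the noise $\sigma^2$ are $O(\Delta^2)$. The noise required by Eq. (3) therefore vanishes at high squeezing, and it does not depend on $n$ or $t$.

**Result 2 (sharp threshold for qubits).** *Let $d=2$, $a=1$, $V\le1/4$ and $\omega=23Ve^{-\pi/(4V)}$.*

*(a) If $R\ge3+\omega$, the circuits are simulatable.*

*(b) If $R\le3-\omega$, the circuits are universal for quantum computation. They are then not simulatable unless $\mathrm{BQP}=\mathrm{BPP}$.*

*(c) For $\eta=1$ and every sufficiently small $\beta$ there is no gap. There is a $\sigma_c$ such that the circuits are simulatable for all $\sigma\ge\sigma_c$ and universal for all $\sigma<\sigma_c$.*

For displacement noise, $R=3$ means $\sigma^2=\Delta^2$. At 10 dB, the formulas give universality for $\sigma^2\le0.099$ and simulatability for $\sigma^2\ge0.101$. For pure loss, $R=3$ means $1-\eta=2\Delta^2/(1-\Delta^2)$, which is about 6.5% at 15 dB and 2% at 20 dB.

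The simulatable inputs can be strongly Wigner negative. At 10 dB and $\sigma^2=0.101$, the Wigner function of the $n$ inputs satisfies $\int|W|\ge1.23^n$ (Sec. VI B).

**Result 3 (no noise required).** *Let $a=1$, $\eta=1$ and $\sigma\ge0$, with any $d$. Suppose that $g=2\sum_{m\ge1}e^{-\pi m^2/(4d\tau)}\le0.1$. Then the circuits can be sampled within distance $\varepsilon$ at cost*

$$(1+g+4g^2)^n\,\varepsilon^{-2}\,\mathrm{poly}(n,t,\log\varepsilon^{-1}).\tag{4}$$

For stabilizer inputs, this answers the question on qubits raised in Ref. [7].

These results concern sampling, not the computation of probabilities. As in Ref. [7], homodyne outcomes are modular. For the ideal circuits of Ref. [3] this is no restriction, since their outcome distributions are periodic. At finite energy it discards information about the envelope.

## III. Discrete-variable systems: Stabilizer mixtures

### A. Known results

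On $\mathbb C^D$, let $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=e^{2\pi ij/D}|j\rangle$. Let $\mathcal K$ be the closed cone of non-negative combinations of projectors onto pure stabilizer states. We use the following facts.

1. In every dimension, adaptive Clifford circuits with Pauli measurements on stabilizer states can be sampled in polynomial time. The amplitudes of a stabilizer state can be computed in polynomial time up to a global phase. They have constant modulus on a coset of a subgroup and vanish elsewhere [18].
2. A joint eigenprojector of commuting Pauli operators lies in $\mathcal K$. To see this, extend the operators to a maximal commuting set.
3. For $D=2$, the normalized elements of $\mathcal K$ form the stabilizer octahedron. With $|z|_1=|\mathrm{Re}\,z|+|\mathrm{Im}\,z|$, this reads
$$\varrho\in\mathcal K\iff|\varrho_{10}|_1\le\min(\varrho_{00},\varrho_{11}).\tag{5}$$
4. Stabilizer operations together with copies of a fixed qubit state obeying $|\langle X\rangle|+|\langle Z\rangle|>1$ are universal (Theorem 2 of Ref. [17]). In particular, $\mathrm{Re}\,\varrho_{10}>\varrho_{11}$ suffices.

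### B. A criterion for stabilizer mixtures

The state $|\Omega\rangle=a^{-1/2}\sum_{k=0}^{a-1}|Nk\rangle$ is stabilized by $X^N$ and $Z^a$. For $\mu=(j,k)\in\mathbb Z^2$, put $|e_\mu\rangle=X^jZ^k|\Omega\rangle$. Up to a phase, this vector depends only on $j\bmod N$ and $k\bmod a$. The resulting $D$ states form the joint eigenbasis of $Z^a$ and $X^N$.

For $\nu=(j',k')\ne\mu$, define $\Pi_{\mu\nu}$ as follows:

- if $k=k'$, it is the eigenprojector of $X^N$ containing $|e_\mu\rangle$;
- if $j=j'$, it is the eigenprojector of $Z^a$ containing $|e_\mu\rangle$;
- otherwise it is the identity.

**Lemma 1.** *Let $\varrho=\sum_{\mu,\nu}c_{\mu\nu}|e_\mu\rangle\langle e_\nu|$, with $c$ Hermitian and absolutely summable. Then $\varrho\in\mathcal K$ if*

$$\varrho'=\sum_\mu c_{\mu\mu}|e_\mu\rangle\langle e_\mu|-\sum_{\mu\ne\nu}|c_{\mu\nu}|\,\Pi_{\mu\nu}\ \ge0.\tag{6}$$

*Proof.* The operator $\varrho'$ is diagonal in a stabilizer basis, so it lies in $\mathcal K$. The difference $\varrho-\varrho'$ is a sum, over unordered pairs $\{\mu,\nu\}$, of the operators

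$$2|c|\,\Pi+c\,|e_\mu\rangle\langle e_\nu|+c^*|e_\nu\rangle\langle e_\mu|,$$

where $c=c_{\mu\nu}$ and $\Pi=\Pi_{\mu\nu}$.

The projector $|e_\nu\rangle\langle e_\nu|$ is an average of operators $Q\Pi$. Up to phases, $Q$ runs over the powers of $Z^a$ if $k=k'$, over the powers of $X^N$ if $j=j'$, and over their products otherwise. Multiplying by $X^{j-j'}Z^{k-k'}$ shows that $c\,|e_\mu\rangle\langle e_\nu|$ is an average of operators $|c|P\Pi$. In all three cases, $P$ is a phase times a Pauli operator that commutes with $\Pi$.

The displayed operator is therefore an average of terms $|c|(2+P+P^\dagger)\Pi$. Each is a non-negative combination of joint eigenprojectors of commuting Pauli operators, and so lies in $\mathcal K$ by fact 2. ∎

## IV. Bosonic codes: Syndrome-resolved logical states

### A. Syndrome blocks

Let $\hat T(u)=e^{i(u_p\hat q-u_q\hat p)}$ and $[u,u']=u_qu'_p-u_pu'_q$, so that

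$$\hat T(u)\hat T(u')=e^{-i[u,u']/2}\,\hat T(u+u').$$

In the $D$-dimensional GKP code, $\hat T(h,0)$ acts as $X$ and $\hat T(0,h)$ acts as $Z$. The embedding of Ref. [3] identifies $|\bar0\rangle$ with the encoded state $|\Omega\rangle$.

We use the stabilizer subsystem decomposition [15],

$$L^2(\mathbb R)\cong L^2\big([-h/2,h/2)^2\big)\otimes\mathbb C^D,$$

in which $|s\rangle|\phi\rangle$ is the ideal encoding of $|\phi\rangle$ displaced by $\hat T(s)$. The *syndrome blocks* of a state are the positive $D\times D$ matrices $\rho(s)=\langle s|\rho|s\rangle$. Their trace is the probability density of the syndrome $s$.

### B. Blocks of noisy GKP states

Appendix A shows that the state (1) is

$$\rho\propto\iint du\,du'\,\chi(u,u')\,\hat T(u)|\bar0\rangle\langle\bar0|\hat T(u')^\dagger,$$

with

$$\chi(u,u')=\exp\Big(-\frac{|\bar u|^2}{2V}-\frac{R|\delta|^2}{8V}-\frac{i\gamma}{2}[\bar u,\delta]\Big).\tag{7}$$

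Here $\bar u=(u+u')/2$ and $\delta=u-u'$. The constant $\gamma$ is real, and equals $\sigma^2/V$ when $\eta=1$.

Write $u=s+h\mu$ and use

$$\hat T(s+h\mu)|\bar0\rangle=e^{ih[s,\mu]/2+ih^2jk/2}\,|s\rangle|e_\mu\rangle .$$

Up to a normalization independent of $s$, we obtain

$$\rho(s)=\sum_{\mu,\nu}c_{\mu\nu}(s)\,|e_\mu\rangle\langle e_\nu|,\qquad c_{\mu\nu}(s)=\chi(s+h\mu,s+h\nu)\,e^{ih[s,\mu-\nu]/2+ih^2(jk-j'k')/2}.\tag{8}$$

Set $s=\frac h2(x,y)$ with $|x|,|y|\le1$, and let $\alpha=h^2/(8V)=\pi/(4DV)$. The coefficients $c_{\mu\mu}$ are positive, and the moduli factorize:

$$|c_{\mu\nu}|=w(x;j,j')\,w(y;k,k'),\qquad w(x;j,j')=e^{-\alpha[(x+j+j')^2+R(j-j')^2]}.\tag{9}$$

Translates of the syndrome cell tile the plane. Hence, for each $m\in\mathbb Z^2$,

$$\int ds\sum_{\mu-\nu=m}|c_{\mu\nu}(s)|=2\pi V\,e^{-\alpha R|m|^2}.\tag{10}$$

Sums of the weights (9) are controlled by the periodic Gaussians

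$$\vartheta_M(x)=\sum_{l\in\mathbb Z}e^{-\alpha(x+2Ml)^2}.$$

The following lemma is proved in Appendix B.

**Lemma 2.** *The even function $\vartheta_M$ is non-increasing on $[0,M]$. For all real $x$ and integers $m$, we have $\vartheta_M(x+m)\le e^{\alpha M^2}\vartheta_M(x)$. For odd $m$, the exponent $M^2$ can be replaced by $\kappa_M$.*

## V. Efficient simulation of continuous-variable architectures

### A. Reduction to stabilizer circuits

**Lemma 3.** *If $\rho(s)\in\mathcal K$ for all $s$, the circuits are simulatable.*

*Proof.* Each gate in (G) is a displacement $\hat T(u)$ times a Gaussian unitary that implements a logical Clifford gate $C$ of the $D$-dimensional code [2,3]. For odd $D$, the gate $e^{i\hat q^2/2}$ includes a displacement by $h/2$.

Let $S$ be the integer symplectic matrix of the gate, and let $s$ collect the syndromes of all modes. Write $Ss+u=s'+h\mu$, with $s'$ in the syndrome cell and $\mu$ integer. Up to a phase, the gate maps $|s\rangle|\phi\rangle$ to $|s'\rangle P_\mu C|\phi\rangle$, where $P_\mu$ is a Pauli operator. The map $s\mapsto s'$ is a measure-preserving bijection.

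A Kraus operator of (S) multiplies $|s\rangle|\phi\rangle$ by the scalar $M_c(s)$. For (H), the value of $\hat q$ modulo $Dh=ad\ell$ on $|s\rangle|j\rangle$ is $s_q+jh$. The mode is not used again, so we may measure $j$ and then bin this value.

For any fixed record of outcomes, the product of all Kraus operators thus acts as

$$|s\rangle|\phi\rangle\mapsto|\Phi(s)\rangle\,E(s)|\phi\rangle,$$

with $\Phi$ a measure-preserving bijection. The probability of the record is

$$\int ds\ \mathrm{Tr}\Big[E(s)\Big(\bigotimes_{i=1}^n\rho(s_i)\Big)E(s)^\dagger\Big].\tag{11}$$

Coherences between different syndromes do not appear.

The following algorithm therefore has the correct output distribution.

1. For each mode, draw $s_i$ from the density $\mathrm{Tr}\rho(s_i)$. Then draw a pure stabilizer state from a decomposition of $\rho(s_i)$.
2. Store $s$ as a classical vector. At each gate, update $s$ and apply $P_\mu C$ to the stabilizer state.
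3. Draw the outcomes of (S) from $|M_c(s)|^2$, and those of (H) using fact 1.

Step 1 is a problem of constant dimension, solved by rejection sampling and linear programming. The series (8) has Gaussian tails, so accuracy $\varepsilon/n$ per mode costs $\mathrm{polylog}(n/\varepsilon)$ operations. Steps 2 and 3 take polynomial time. ∎

The lemma also covers some squeezing gates. Let the circuit end with any Gaussian unitary $\hat U$ whose symplectic matrix has entries in $\frac1a\mathbb Z$, followed by homodyne detection modulo $d\ell$. The measured operators $\hat U^\dagger e^{i\ell\hat q_k}\hat U$ are, up to phases, commuting displacements by vectors in $h\mathbb Z^{2n}$. At fixed $s$ they are Pauli operators times known phases, so fact 1 applies.

### B. Arbitrary dimension

We now prove Result 1. Define

$$G(x)=\sum_{j\ne j'}w(x;j,j')=\sum_{m\ne0}e^{-\alpha Rm^2}\vartheta_1(x+m),$$

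which has period 2. We have $\vartheta_1(x+m)=\sum_{l=0}^{M-1}\vartheta_M(x+m+2l)$. Also, $M^2\le\kappa_Mm^2$ for $|m|\ge2$. Lemma 2 then gives, for every $M\ge1$,

$$G(x)\le2M\,\vartheta_M(x)\sum_{m\ge1}e^{-\alpha(R-\kappa_M)m^2}.\tag{12}$$

Apply Lemma 1 to Eq. (8). Consider the basis vector $|e_{(j_0,k_0)}\rangle$, and put $x_0=x+2j_0$ and $y_0=y+2k_0$. The corresponding eigenvalue of the operator (6) is

$$\vartheta_N(x_0)\,\vartheta_a(y_0)\,(1-A-B-AB),\qquad A=\frac{G(x_0)}{\vartheta_N(x_0)},\quad B=\frac{G(y_0)}{\vartheta_a(y_0)}.$$

The terms $A$, $B$ and $AB$ come from the three cases in the definition of $\Pi_{\mu\nu}$.

Condition (3) says that $z=e^{-\alpha(R-\kappa_N)}\le1/(4N)\le1/8$. Equation (12) gives $A\le2Nz/(1-z^3)\le0.501$. Since $a\le N/2$ and $\kappa_a\le\kappa_N$, it also gives $B\le0.251$. Hence $A+B+AB<1$, and every block lies in $\mathcal K$. Result 1 follows from Lemma 3. ∎

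For $a=1$, the constant $\kappa_d$ is optimal for membership in $\mathcal K$. By fact 1, a stabilizer state with weight on both $|0\rangle$ and $|1\rangle$ has amplitudes of equal modulus everywhere. Every $\varrho\in\mathcal K$ thus satisfies $|\varrho_{10}|\le\varrho_{bb}$ for all $b$.

Fix $1\le R<\kappa_d$ and let $\alpha\to\infty$. Take $y=0$ and $b=\lceil d/2\rceil$, with $x=0$ for even $d$ and $x=-1$ for odd $d$. Equation (9) gives $\rho_{bb}=O(e^{-\alpha d^2})$. The entry $\rho_{10}$ is dominated by the term $\mu=(1,0)$, $\nu=(0,0)$, together with an equal term $\mu=(-1,0)$ when $d=2$. So

$$|\rho_{10}|\ge(1-o(1))\,e^{-\alpha(d^2+R-\kappa_d)},$$

which violates the necessary condition.

### C. Qubits

For $d=2$ and $a=1$, the origin of the threshold can be seen at $s=0$. The coherence $\rho_{10}$ is about $2e^{-\alpha(1+R)}$, and the population $\rho_{11}$ is about $2e^{-4\alpha}$. They cross at $R=3$.

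Appendix C makes this comparison uniform in $s$. Let $\lambda=e^{-2\alpha}=e^{-\pi/(4V)}$. For $V\le1/4$ and $R\ge3$, it shows that

$$F(s):=\frac{|\rho_{10}(s)|_1}{\min[\rho_{00}(s),\rho_{11}(s)]}\le e^{-\alpha(R-3)+6\lambda}\quad\text{for all }s.\tag{13}$$

Since $\alpha\omega=23\pi\lambda/8>9\lambda$, the condition $R\ge3+\omega$ implies $F\le1$. Equation (5) and Lemma 3 then prove Result 2(a). ∎

### D. Sampling without added noise

We now prove Result 3. Displacement noise can be treated as part of the circuit, so we may take $\sigma=0$. Then $R=1$, $V=\tau$, and the blocks have rank at most one. For the normalized state, let

$$\xi=\int ds\sum_{b,b'}|\rho_{bb'}(s)|.$$

Apply Eq. (10), in units of $2\pi V$. Entries with $b\ne b'$ require $j\ne j'$, so they contribute at most $g(1+g)$. The trace is at least $1-2g-g^2$. For $g\le0.1$, this gives

$$\xi\le1+\frac{g(1+g)}{1-2g-g^2}\le1+g+4g^2 .$$

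By Eq. (11), we may draw the syndromes and then simulate an adaptive Clifford circuit on the resulting normalized product state $|\psi\rangle=\sum_b\psi_b|b\rangle$. The average of $\|\psi\|_1^2=(\sum_b|\psi_b|)^2$ over the syndromes is $\xi^n$.

We sparsify $|\psi\rangle$ as in Ref. [19]. Draw $K$ strings $b_i$ independently from the product distribution $|\psi_b|/\|\psi\|_1$, and set

$$|\tilde\psi\rangle=\frac{\|\psi\|_1}{K}\sum_{i=1}^K\frac{\psi_{b_i}}{|\psi_{b_i}|}\,|b_i\rangle .$$

This vector has mean $|\psi\rangle$ and mean squared error $(\|\psi\|_1^2-1)/K$. After normalization, its trace distance from $|\psi\rangle$ is at most $\|\psi-\tilde\psi\|$. The choice $K=\lceil\xi^n/\varepsilon^2\rceil$ therefore makes the average error at most $\varepsilon$.

Finally we use gate-by-gate sampling [20]. It maintains one string, distributed as a computational-basis measurement of the current state. Pauli and diagonal gates update the string deterministically. After a Fourier gate, the affected digit is redrawn conditionally on the others, which requires $d$ amplitudes. A measurement reads a digit that is never changed again, so adaptivity is allowed.

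At every step, the state is a sum of $K$ known Pauli translates of one stabilizer state. By fact 1, each amplitude costs $K\,\mathrm{poly}(n,t)$. This proves Eq. (4). ∎

For $d=3$ and $\Delta=0.25$, the exponential factor is about $\exp(4.6\times10^{-4}n)$. The negativity quoted in Ref. [7], for a slightly different finite-energy model, gives about $\exp(6\times10^{-4}n)$ for the weaker task of estimating one probability.

## VI. Implications for quantum advantage and fault tolerance

### A. Universality below the threshold

Appendix C shows that, for $V\le1/4$ and $R\le3-\omega$,

$$\mathrm{Re}\,\rho_{10}(0)>\rho_{11}(0).\tag{14}$$

We deduce universality by heralding on the syndrome, following the idea of Ref. [9].

By continuity, the inequality (14) holds on a square $\|s\|_\infty\le s_0$, with $0<s_0\le h/8$. Choose a measurement (S) with finitely many smooth functions $M_c$. Each is supported within distance $s_0$ of its label $c$, modulo $h$, and $M_0(0)\ne0$.

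Measure each input and keep it if $c=0$, which happens with constant probability. Its reduced logical state $\varrho\propto\int|M_0(s)|^2\rho(s)\,ds$ then satisfies the hypothesis of fact 4. It remains to implement stabilizer operations.

*Gates and readout.* After a Fourier, phase or controlled-$Z$ gate, each syndrome component has size at most $2s_0$. Measure the syndrome again and displace by $-c$. Since $\|c\|_\infty\le3s_0<h/2$, the syndrome returns to the square without leaving the cell, so no Pauli error occurs. Averaged over these syndrome outcomes, the logical gates are exact. The measurement (H) reads the logical bit exactly.

*Ancillas.* Positivity and $|\varrho_{10}|>\varrho_{11}$ imply $\varrho_{00}>\varrho_{11}$. Apply CNOT gates from one kept qubit to $m$ others, measure those, and flip the first qubit if the majority is 1. This prepares $|0\rangle$ with error $e^{-\Omega(m)}$.

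Fact 4 now proves Result 2(b). Result 2(c) is proved in Appendix D. ∎

### B. Wigner negativity of the simulatable inputs

The operators $\cos\ell\hat q$ and $\cos d\ell\hat p$ commute. Consider

$$\hat O=\tfrac12(1+\cos\ell\hat q)(1+\cos d\ell\hat p).$$

Because $e^{i\ell\hat q}e^{\pm id\ell\hat p}=-e^{i(\ell\hat q\pm d\ell\hat p)}$, its Weyl symbol is $1-\frac12(1-\cos\ell q)(1-\cos d\ell p)$. This takes values in $[-1,1]$, so $\int|W_\rho|\ge\mathrm{Tr}[\rho\hat O]$.

The vector $\hat T(u)|\bar0\rangle$ is an eigenvector of $\hat O$, with eigenvalue $\frac12(1+\cos\ell u_q)(1+\cos d\ell u_p)\in[0,2]$. In Eq. (8) with $a=1$, the terms $\mu=\nu$ average this eigenvalue over a Gaussian of variance $V$. Bounding the other terms by Eq. (10) gives

$$\int|W_\rho|\ \ge\ \frac{\frac12(1+e^{-\pi V/d})(1+e^{-\pi dV})-2\zeta}{1+\zeta},\qquad\zeta=\Big(\sum_{m\in\mathbb Z}e^{-\pi Rm^2/(4dV)}\Big)^2-1.\tag{15}$$

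The bound tends to 2 as $\beta\to0$ at fixed $R$. For $d=2$, $\Delta^2=0.1$, $\eta=1$ and $\sigma^2=0.101$, it exceeds 1.23. Since $\int|W|$ is multiplicative over modes, the logarithmic negativity is extensive.

Mixedness is not essential either, if the shape of the peaks may be changed. For qubits, take the pure state

$$\int ds\,f(s)\,|s\rangle|0\rangle,\qquad f\propto\cos(\sqrt\pi s_q)\cos(\sqrt\pi s_p).$$

Its blocks are proportional to $|0\rangle\langle0|$, so the algorithm of Lemma 3 applies. Since $f$ vanishes on the boundary of the cell, $\hat q$ acts on it as $i\partial_{s_p}+s_q/2$, and similarly for $\hat p$. This gives $\langle\hat n\rangle=\pi+\frac{\pi}{48}-\frac1{8\pi}-\frac12<2.7$. The operator $\hat O$ gives $\int|W|\ge\frac34(1+\frac8{3\pi})>1.38$.

### C. Error-correction circuits

Standard GKP error correction uses stabilizer ancillas, Clifford gates, modular homodyne outcomes and outcome-dependent displacements. All of these belong to our family. Above the threshold, error-corrected Clifford circuits with noisy finite-energy data and ancillas can therefore be sampled at any size, without a twirling approximation.

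It also follows that, in this regime, finite squeezing cannot serve as the source of magic within these circuits. Another ingredient is needed, such as the vacuum input of Ref. [9].

## VII. Outlook and conclusions

We have shown that polynomial-time simulation of Wigner-negative GKP circuits survives at fixed finite squeezing, once the inputs carry noise of the order of their peak variance. For qubits, the boundary between simulatability and universality lies where the noise triples that variance, a degradation of about 4.8 dB.

Several questions remain. For $d>2$, we have shown that $\kappa_d$ is the asymptotic threshold for stabilizer mixtures, but not that universality sets in directly below it. Our universality proof uses the measurements (S), so circuits with only (G) and (H) might be simulatable with less noise. We have not treated unreduced homodyne outcomes, or uncompensated loss in the middle of a circuit. Finally, the rotation-symmetric codes of Ref. [3] also have a syndrome structure, and dephasing may produce a similar threshold for them.

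## Appendix A: Displacement kernel of the input

The Wigner function of an operator $\hat A$ is $W(r)=\pi^{-1}\mathrm{Tr}[\hat A\,\hat T(2r)(-1)^{\hat n}]$. By the composition rule for displacements, $\hat T(u)\hat A\hat T(u')^\dagger$ has Wigner function $e^{i[r'-\bar u/2,\,\delta]}\,W(r'-\bar u)$ at the point $r'$.

A map with displacement kernel $\chi$ therefore acts on Wigner functions through the kernel

$$L(r',r)=\int d\delta\ \chi\,e^{i[\bar r,\delta]},\qquad\bar u=r'-r,\quad\bar r=\frac{r+r'}2 .$$

For the kernel (7),

$$L\propto\exp\Big(-\frac{|\bar u|^2}{2V}-\frac{2V}{R}\Big|\bar r-\frac\gamma2\bar u\Big|^2\Big).$$

Read $L$ as a joint density of $(r,r')$. It is the general nondegenerate centered Gaussian in which the two quadratures are independent and identically distributed. For each quadrature, the parameters are

$$V=\mathrm{Var}(\bar u),\qquad R=4\det\mathrm{Cov}(r,r'),\qquad\gamma=\frac{2\,\mathrm{Cov}(\bar r,\bar u)}{V},$$

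where $\mathrm{Cov}(r,r')$ denotes the $2\times2$ covariance matrix.

The characteristic function of a thermal state gives $e^{-\beta\hat n}\propto\int du\,e^{-|u|^2/(4\tau)}\hat T(u)$. Damping alone thus has $V=\tau$, $R=1$ and $\gamma=0$. Its variables $\bar u_0$ and $\bar r_0$ are independent, with variances $\tau$ and $1/(4\tau)$. In particular,

$$\mathrm{Var}(r)=\frac{\tau+\tau^{-1}}4=\frac1{2\Delta^2}.$$

The channel $\mathcal N$ replaces $r'$ by $\sqrt\eta\,r'+z$, where $z$ is an independent Gaussian of variance $\sigma^2$. Then

$$\bar u=\tfrac12(1+\sqrt\eta)\,\bar u_0-(1-\sqrt\eta)\,\bar r_0+z,\qquad\det\mathrm{Cov}(r,r')=\frac\eta4+\sigma^2\,\mathrm{Var}(r).$$

These two relations give Eq. (2). For $\eta=1$ we also have $\bar r=\bar r_0+z/2$, so $\gamma=\sigma^2/V$. Since $L$ is a Schwartz function, it can be applied to the Wigner function of $|\bar0\rangle$, which is a tempered distribution.

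## Appendix B: Proof of Lemma 2

By Poisson summation and the Jacobi triple product, $\vartheta_M(x)$ is a positive multiple of

$$\prod_{l\ge1}\big(1+2Q^{2l-1}\cos(\pi x/M)+Q^{4l-2}\big)$$

for some $0<Q<1$. It is therefore non-increasing on $[0,M]$. On the other hand,

$$e^{\alpha x^2}\vartheta_M(x)=\sum_le^{-4\alpha M^2l^2}\cosh(4\alpha Mlx)$$

is non-decreasing for $x\ge0$.

Let $x_1,x_2\in[0,M]$ be the distances of $x$ and $x+m$ from $2M\mathbb Z$. The two monotonicity properties give

$$\frac{\vartheta_M(x+m)}{\vartheta_M(x)}\le e^{\alpha\max(x_1^2-x_2^2,\,0)}\le e^{\alpha M^2}.$$

Now let $M$ be even and $m$ odd, and write $x_1=M-z$. If $z\ge1$, then $x_1^2\le M^2-1$. If $z<1$, then $x+m$ is at distance $z$ from an odd integer, so $x_2\ge1-z$. In that case

$$x_1^2-x_2^2\le(M-1)(M+1-2z)\le M^2-1 .\qquad∎$$

## Appendix C: Estimates for qubits

Here $|e_{(j,k)}\rangle=|j\bmod2\rangle$, $\alpha=\pi/(8V)\ge\pi/2$, and $\lambda=e^{-2\alpha}\le0.0433$. We use the normalization of Eq. (8).

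### 1. Proof of Eq. (13)

Let $R\ge3$ and $v=2\alpha x$. The weights $w(y;k,k')$ with $k=k'$ sum to $\vartheta_1(y)$. By Eq. (12) with $M=1$, the others sum to at most $2.001\lambda\,\vartheta_1(y)$.

*Diagonal entries.* The weights $w(x;j,j')$ with $j\equiv j'\equiv b\pmod2$ sum to

$$\sum_le^{-4\alpha Rl^2}\vartheta_2(x+2b+2l).$$

By Lemma 2, the terms $l\ne0$ total at most $3\lambda^4$ times the term $l=0$. The coefficients with $\mu=\nu$ are positive, so

$$\rho_{bb}\ge(1-2.01\lambda)\,\vartheta_2(x+2b)\,\vartheta_1(y).$$

For $|x|\le1$ we have $\vartheta_2(x)\ge\vartheta_2(x+2)\ge2e^{-\alpha(x^2+4)}\cosh2v$. Therefore

$$\min_b\rho_{bb}\ge(1-2.01\lambda)\,e^{\alpha(R-3)}\,\Gamma\,\vartheta_1(y),\qquad\Gamma=2e^{-\alpha(x^2+1+R)}\cosh2v.\tag{C1}$$

*Leading off-diagonal terms.* In $\rho_{10}$, the index $j$ is odd and $j'$ is even. Consider the terms with $j=\pm1$, $j'=0$ and $k=k'$. By Eqs. (7) and (8), their phase is $j\phi_k$, where

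$$\phi_k=\pi k-\tfrac\pi4(1-\gamma)(y+2k).$$

Their sum is

$$\Gamma\sum_ke^{-\alpha(y+2k)^2}\,\frac{\cosh(v-i\phi_k)}{\cosh2v}.\tag{C2}$$

The Cauchy-Schwarz inequality gives

$$H(v,\phi):=\frac{|\cosh(v-i\phi)|_1}{\cosh2v}=\frac{\cosh v\,|\cos\phi|+|\sinh v\,\sin\phi|}{\cosh2v}\le\frac1{\sqrt{\cosh2v}}\le1.\tag{C3}$$

So the sum (C2) has $|\cdot|_1$ at most $\Gamma\vartheta_1(y)$.

*Remaining off-diagonal terms.* The integers $J=j+j'$ and $m=j-j'$ are odd and congruent modulo 4. Pairing $(J,m)$ with $(-J,-m)$ gives

$$\sum_{j\text{ odd},\ j'\text{ even}}w(x;j,j')=2e^{-\alpha x^2}\sum_{J,m=1,3,5,\dots}e^{-\alpha(J^2+Rm^2)}\cosh Jv.\tag{C4}$$

The term $J=m=1$ is at most $\Gamma$. For $J\ge3$ we have $\cosh Jv\le e^{2\alpha(J-2)}\cosh2v$. The other terms thus total at most

$$\big[(1+\lambda^3+\lambda^9+\cdots)(1+\lambda^{12}+\cdots)-1\big]\,\Gamma\le2\lambda^3\,\Gamma .$$

The terms of $\rho_{10}$ outside (C2) consequently have total modulus at most

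$$\big[(1+2\lambda^3)(1+2.001\lambda)-1\big]\,\Gamma\vartheta_1(y)\le2.01\lambda\,\Gamma\vartheta_1(y).$$

Using $|z|_1\le\sqrt2|z|$ and Eq. (C1), we conclude that

$$F\le e^{-\alpha(R-3)}\,\frac{1+2.85\lambda}{1-2.01\lambda}\le e^{-\alpha(R-3)+6\lambda}.$$

### 2. Proof of Eq. (14)

Let $s=0$ and $R\ge1$. Then $w(0;k,k')\le\lambda^{k^2+k'^2}$. The weight at $k=k'=0$ is 1, and the others total at most $(1+2.001\lambda)^2-1\le4.18\lambda$.

In $\rho_{10}$, the two terms $\mu=(\pm1,0)$, $\nu=(0,0)$ are positive and sum to $2e^{-\alpha(1+R)}$. The sum (C4) is at most $1+3\lambda^4$ times this value. Hence

$$\mathrm{Re}\,\rho_{10}(0)\ge2e^{-\alpha(1+R)}(1-4.2\lambda).$$

In $\rho_{11}$, the weights with $j,j'=\pm1$ sum to $2e^{-4\alpha}+2e^{-4\alpha R}$. The other odd pairs total at most $9\lambda^{10}$. Hence

$$\rho_{11}(0)\le2e^{-4\alpha}\big(1+e^{-4\alpha(R-1)}\big)(1+4.2\lambda).$$

Equation (14) therefore holds whenever

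$$\alpha(3-R)>\ln\big(1+e^{-4\alpha(R-1)}\big)+8.7\lambda .$$

For $2\le R\le3-\omega$, the left side exceeds $9\lambda$, and the right side is at most $\lambda^2+8.7\lambda<9\lambda$. For $1\le R\le2$, the left side is at least $\pi/2$, and the right side is less than 1.1. ∎

## Appendix D: Absence of a gap for displacement noise

Let $\eta=1$. A displacement shifts the syndrome and conjugates each block by a Pauli operator. Adding displacement noise therefore preserves the property that all blocks lie in $\mathcal K$. The blocks are continuous in $\sigma$, so this property holds on an interval $[\sigma_c,\infty)$.

For small $\beta$, Eq. (13) shows that this interval includes the value of $\sigma$ with $R=4$. We may thus assume $R\le4$, so that $V=O(\beta)$. By Secs. V C and VI A, only the window $|R-3|<\omega$ remains.

The entry $\rho_{10}(0)$ is real, because $(k,k')\to(-k,-k')$ conjugates the coefficients at $s=0$. It is positive by Appendix C 2. It therefore suffices to show that, in the window, $F$ attains its maximum at $s=0$. Indeed, $F(0)\le1$ then puts every block in $\mathcal K$, while $F(0)>1$ is Eq. (14).

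As $\beta\to0$, we have $\alpha\to\infty$, $\alpha(R-3)\to0$ and $\gamma\to2/3$, uniformly in the window. We use the coordinates $(v,y)$ of Appendix C 1, whose error terms remain $O(\lambda)$.

*Near the origin.* Let $|v|\le1$ and $|y|\le1/2$. For small $\beta$ we have $\rho_{11}<\rho_{00}$ and $\mathrm{Re}\,\rho_{10}>0$ there. So $F=\max(F_+,F_-)$, where

$$F_\pm=\frac{\mathrm{Re}\,\rho_{10}\pm\mathrm{Im}\,\rho_{10}}{\rho_{11}} .$$

Remove the common factor $e^{-\alpha(x^2+y^2+4)}$. Keep the term $k=0$ of (C2), and the terms $\mu=\nu=(\pm1,0)$ of $\rho_{11}$. All other terms have a sum exponentially small in $\alpha$. Differentiation multiplies each of them by a polynomial in $\alpha$ and the indices. Hence, uniformly and with two derivatives,

$$F_\pm\to\frac{\cosh v\cos\varphi\pm\sinh v\sin\varphi}{\cosh2v}=1-\tfrac32v^2\pm v\varphi-\tfrac12\varphi^2+\cdots,\qquad\varphi=\frac{\pi y}{12}.$$

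The quadratic form is negative definite. So there is a fixed disc $U$ around the origin on which both $F_\pm$ are concave for all small $\beta$. They are even functions of $s$, since $c_{-\mu,-\nu}(-s)=c_{\mu\nu}(s)$. Their maximum on $U$ is thus at the origin, and $F(0)\to1$.

*Away from the origin.* By Eqs. (C1) and (C2), $F$ is at most $o(1)$ plus a weighted average of $H(v,\phi_k)$, with weights proportional to $e^{-\alpha(y+2k)^2}$. Indices with $|y+2k|>2$ have total weight $o(1)$. The others satisfy $|y|\le|y+2k|\le2$ and

$$\phi_k=\pi k-\tfrac{\pi}{12}(y+2k)+o(1).$$

Outside $U$, either $|v|$ or $|y|$ is bounded away from zero. By Eq. (C3), the continuous function $H$ equals 1 only for $v=0$ and $\phi\in\pi\mathbb Z$, and it tends to zero as $|v|\to\infty$. Hence $F\le1-c+o(1)$ outside $U$, for a constant $c>0$.

For small $\beta$, the global maximum of $F$ is therefore $F(0)$. This proves Result 2(c). ∎

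## References

[1] A. Mari and J. Eisert, Phys. Rev. Lett. **109**, 230503 (2012); V. Veitch, N. Wiebe, C. Ferrie, and J. Emerson, New J. Phys. **15**, 013037 (2013).

[2] D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[3] L. García-Álvarez, C. Calcluth, A. Ferraro, and G. Ferrini, Phys. Rev. Research **2**, 043322 (2020).

[4] J. Bermejo-Vega, C. Y.-Y. Lin, and M. Van den Nest, Quantum Inf. Comput. **16**, 361 (2016).

[5] C. Calcluth, A. Ferraro, and G. Ferrini, Quantum **6**, 867 (2022); arXiv:2205.09781.

[6] J. E. Bourassa *et al.*, arXiv:2103.05530; B. Dias and R. König, Phys. Rev. A **110**, 042402 (2024).

[7] C. Calcluth, O. Hahn, J. Bermejo-Vega, A. Ferraro, and G. Ferrini, arXiv:2412.13136.

[8] J. Davis, N. Fabre, and U. Chabaud, arXiv:2407.18394.

[9] B. Q. Baragiola, G. Pantaleoni, R. N. Alexander, A. Karanjai, and N. C. Menicucci, Phys. Rev. Lett. **123**, 200502 (2019).

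[10] C. Calcluth, N. Reichel, A. Ferraro, and G. Ferrini, PRX Quantum **5**, 020337 (2024).

[11] F. Hosseinynejad, P. Iyer, G. Dauphinais, and D. L. Feder, arXiv:2511.03874.

[12] E. Bardales España, C. Calcluth, T. Hillmann, L. García-Álvarez, A. Ferraro, and G. Ferrini, arXiv:2612.28871.

[13] T. B. Harris, T. Matsuura, B. Q. Baragiola, and N. C. Menicucci, arXiv:2504.13497.

[14] K. Noh and C. Chamberland, Phys. Rev. A **101**, 012316 (2020); L. J. Mensen, B. Q. Baragiola, and N. C. Menicucci, arXiv:2012.12488; M. Jafarzadeh, J. Conrad, R. N. Alexander, and B. Q. Baragiola, arXiv:2504.13383.

[15] M. H. Shaw, A. C. Doherty, and A. L. Grimsmo, arXiv:2210.14919.

[16] S. Virmani, S. F. Huelga, and M. B. Plenio, Phys. Rev. A **71**, 042328 (2005); H. Buhrman *et al.*, Proc. 47th IEEE FOCS, 411 (2006).

[17] B. W. Reichardt, arXiv:quant-ph/0608085. The theorem was first proved in Quantum Inf. Process. **4**, 251 (2005).

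[18] E. Hostens, J. Dehaene, and B. De Moor, Phys. Rev. A **71**, 042315 (2005); J. Bermejo-Vega and M. Van den Nest, Quantum Inf. Comput. **14**, 181 (2014).

[19] S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset, and M. Howard, Quantum **3**, 181 (2019).

[20] S. Bravyi, D. Gosset, and Y. Liu, Phys. Rev. Lett. **128**, 220503 (2022).
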